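# Sampling unlabelled trees in optimal time from an optimal number of random bits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stufler recently showed that a uniform Pólya tree with $n$ vertices can be sampled in expected time $O(n)$ using unit-cost real arithmetic. We give an exactly uniform sampler that uses only fair bits and $O(\log n)$-bit words and runs in expected time $O(n/\log n)$, preprocessing included. On average it reads at most $\log_2 N_n+2+o(1)$ random bits, where $N_n$ is the number of trees. The same holds for unrooted unlabelled trees. Both the time bound and the constant $2$ are best possible.

## 1. Introduction

A *Pólya tree* is a rooted tree up to isomorphism, and a *free tree* is an unrooted tree up to isomorphism. Let $a_n$ and $t_n$ count those with $n$ vertices, and let $N_n$ denote either number. We write $\lg=\log_2$ and $[N]=\{0,\dots,N-1\}$.

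### Previous results

The recursive samplers of Nijenhuis and Wilf [12] for Pólya trees and of Wilf [18] for free trees are exact, but their tables of counts occupy $\Omega(n^2)$ bits. Denise and Zimmermann [6] accelerated the recursive method with certified floating-point arithmetic. Their general bound is expected time $O(n^{1+\varepsilon})$ after $O(n^{2+\varepsilon})$ preprocessing. The Pólya–Boltzmann samplers of Bodirsky, Fusy, Kang and Vigerske [4] cover both classes and take $O(n^2)$ expected real operations for an exact size.

The best previous result is due to Stufler [15]: Pólya trees can be sampled exactly in expected time $O(n)$. In his model, real arithmetic, $\exp$, $\log$, and uniform real and Poisson variates have unit cost. For free trees we know of no previous exact linear-time sampler. Approximately uniform samplers are given by Fusy and Pivoteau [8], by Bartholdi and Diaconis [2], and, for free trees, by forgetting the root of a Pólya tree [16].

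By Knuth and Yao [10], an exact sampler needs at least $\lg N_n$ random bits on average, and $\lg N_n+2$ suffice if time is ignored. Linear-time samplers approaching the entropy are known for simpler objects. The excess is $O(\log^2 n)$ bits for plane binary trees [1], and a fraction $O(1/\log n)$ of the entropy for words with prescribed letter counts [3].

### New results

We use the standard word RAM with $w=\Theta(\log n)$ bits per word. Integer arithmetic, comparisons, shifts and Boolean operations on words have unit cost. One instruction returns any requested number $r\le w$ of fresh fair bits. A tree is output as its string of $2n$ balanced parentheses, packed into words. A free tree is output rooted at one of its vertices.

**Theorem 1.** *Fix $C>0$. For Pólya trees, and also for free trees, there is an algorithm that on input $n$ outputs an exactly uniform tree with $n$ vertices, such that:*

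1. *its expected running time, including all preprocessing, is $O(n/\log n)$;*
2. *it reads on average at most $\lg N_n+2+O(n^{-C})$ random bits.*

**Theorem 2.** *Every exact sampler for either class takes expected time $\Omega(n/\log n)$. If it reads $B_n$ random bits, then*
$$\limsup_{n\to\infty}\,(\mathbb E B_n-\lg N_n)\ge 2 .$$

One scan converts the output to adjacency lists in time $O(n)$. So Theorem 1 also gives the bound of [15] for that format without real arithmetic, and extends it to free trees.

Theorem 1 follows from a deterministic statement: the trees can be numbered almost without gaps, in a way that is fast to decode.

**Theorem 3.** *Fix an integer $C\ge5$ and either class. For large $n$ one can compute, in time $O(\sqrt n)$, some tables and integers $K\le n^{O(1)}$ and $\ell$ such that $Z_n=K2^\ell$ has the following properties.*

1. $Z_n\le(1+O(n^{-C}))N_n$.
2. *A deterministic decoder maps each $x\in[Z_n]$ to a tree with $n$ vertices or rejects it. Every tree comes from exactly one $x$.*
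3. *The decoder's running time, averaged over $x\in[Z_n]$, is $O(n/\log n)$.*

### Method

We decompose a forest by the size and number of its largest components. We replace the exact counts by upper bounds with only $O(\log n)$ significant bits, chosen so that the counting recurrence survives as an inequality. Each bound is computable on its own in time $O(n^{1/100})$ (Sections 3 and 4). This is affordable for the few large subtrees. Elsewhere, tables let us produce $\Theta(\log n)$ vertices per step on average (Sections 5 and 6).

Several ingredients are borrowed. Rounding counts upward is known in enumerative coding [17]. Our storage of codes follows Pătraşcu's spill-over representation [14]. Tabulating pieces of logarithmic size is standard for succinct trees [7]. We also use guide tables [5], Richardson extrapolation and, as Wilf [18] does, the centroid.

From now on $n$ exceeds a sufficiently large constant. The result is asymptotic: we do not compute this threshold or optimise the finitely many other integer constants in the program.

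## 2. Counting trees and forests

The series $A(z)=\sum_d a_dz^d$ satisfies $A(z)=z\prod_{d\ge1}(1-z^d)^{-a_d}$. Otter [13] showed that its radius of convergence is $\rho=0.3383\ldots$, that $A(\rho)=1$, and that $t_n\rho^nn^{5/2}$ tends to a positive constant.

Put $u_d=a_d\rho^d$. We use the full asymptotic expansion [9, Theorem 3 and §3.1]: for every $\nu\ge1$ there is a polynomial $Q$ of degree less than $\nu$, with $Q(0)>0$, such that
$$d^{3/2}u_d=Q(1/d)+O(d^{-\nu}).\tag{1}$$
In particular $u_d=\Theta(d^{-3/2})$. Since $u_1=\rho$ and $\sum u_d=1$, every $u_d$ is less than $2/3$.

Logarithmic differentiation gives $zA'(z)=A(z)\bigl(1+\sum_{i\ge1}z^iA'(z^i)\bigr)$. This yields $a_1,\dots,a_D$ in $O(D^2)$ operations on $O(D)$-bit integers. It also shows that $A/(1-A)$ is coefficientwise at most $zA'$, so
$$\rho^r[z^r]\frac1{1-A(z)}=O\bigl((r+1)^{-1/2}\bigr).\tag{2}$$

A *forest* is a multiset of Pólya trees, and *size* means number of vertices. We use two families of forests.

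- $\mathcal F(m,k)$ consists of the forests of size $m$ whose components all have size at most $k$. Its cardinality is $F(m,k)$.
- $\mathcal M(d,j)$ consists of the multisets of $j$ trees of size $d$. Its cardinality is $M(d,j)=\binom{a_d+j-1}{j}$.

We have $F(0,k)=1$, and $F(m,0)=0$ for $m\ge1$. Separating the components of size $d$ gives a bijection
$$\mathcal F(m,d)\cong\bigsqcup_{0\le j\le m/d}\mathcal M(d,j)\times\mathcal F(m-dj,d-1).\tag{3}$$

Deleting the root identifies Pólya trees of size $n$ with $\mathcal F(n-1,n-1)$. By Jordan's centroid theorem, free trees of size $n$ correspond bijectively to
$$\mathcal F\bigl(n-1,\lfloor (n-1)/2\rfloor\bigr)\ \sqcup\ \mathcal M(n/2,2).\tag{4}$$
The second part is present only for even $n$, and its two roots are joined by an edge.

Put $f(m,k)=F(m,k)\rho^m$ and $\mu(d,j)=M(d,j)\rho^{dj}$. Then
$$\sum_m f(m,k)\le\frac1\rho<3,\qquad \pi_d:=\sum_{j\ge0}\mu(d,j)=(1-\rho^d)^{-a_d}=1+O(d^{-3/2}).\tag{5}$$
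Since $\rho^d\le u_d$, we also have
$$\mu(d,j)=\frac1{j!}\prod_{i=0}^{j-1}(u_d+i\rho^d)\le u_d^{\,j}.\tag{6}$$

## 3. Computing one count quickly

**Lemma 4.** *Fix $c>0$. Given $n$ and $0\le m,k\le n$, one can compute $\rho$ and $f(m,k)$ with absolute error $O(n^{-c})$, deterministically, in time $O(n^{1/100})$.*

*Proof.* Let $D$ be the least power of two with $D\ge n^{1/500}$. We use time $D^4(\log n)^{O(1)}$, where the exponent $4$ does not depend on $c$. "To high precision" means with error $O(n^{-c'})$, for a constant $c'$ that can be prescribed at will.

**Step 1: extrapolation.** Suppose that $y_d=P(1/d)+O(d^{-\nu})$, where $\nu$ is fixed and $P$ is a polynomial of degree less than $\nu$. Take approximations of $y_D,y_{2D},\dots,y_{\nu D}$ with error $O(D^{-\nu})$. Let $\tilde P$ be the polynomial of degree less than $\nu$ that takes these values at $1/D,\dots,1/(\nu D)$.

The polynomial $x\mapsto(\tilde P-P)(x/D)$ is $O(D^{-\nu})$ at the fixed points $1,1/2,\dots,1/\nu$. Hence its coefficients are $O(D^{-\nu})$. It follows that $\tilde P$ has bounded coefficients and that $\tilde P-P=O(D^{-\nu})$ on $[0,1/D]$.

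Compute the first $O(D)$ numbers $a_d$ exactly, in time $O(D^4)$. By (1), the sequence $y_d=a_d/a_{d+1}=\rho u_d/u_{d+1}$ has an expansion of the above form for every $\nu$, with constant term $\rho$. Taking $\nu$ large gives $\rho$ to high precision. We then obtain $a_d\rho^t$ to high precision whenever $d\le t=O(D)$.

Now apply the same procedure to $y_d=d^{3/2}u_d$. We get a polynomial $\tilde Q$ of bounded degree, with bounded coefficients, such that $d^{-3/2}\tilde Q(1/d)$ equals $u_d$ to high precision, uniformly in $d\ge D$.

**Step 2: polynomial pieces.** Cover $(D,n]$ by $O(\log n)$ intervals $(2t,4t]$ with $t$ a power of two. On each, write $d=3t(1+\xi/3)$ with $|\xi|\le1$. The binomial series in $\xi$ of each term of $d^{-3/2}\tilde Q(1/d)$ converges geometrically. Truncate after $r=O(\log n)$ terms and round the coefficients to $O(\log n)$ bits.

This gives dyadic rationals $\tilde u_d$ that equal $u_d$ to high precision. On each interval they are the values of a known polynomial in $d$ of degree less than $r$.

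Let $\tilde U(z)=\sum_{D<d\le k}\tilde u_dz^d$ and $V=(1-z)^r\tilde U$. The coefficients of $V$ are $r$-th differences, so they vanish except within distance $r$ of $k$ or of an interval endpoint. Thus $V$ has $O(\log^2n)$ nonzero terms, and we can list them. For any fixed $j\ge1$,
$$[z^t]\tilde U^j=\sum_{e\le t}\bigl([z^e]V^j\bigr)\binom{t-e+rj-1}{rj-1}.\tag{7}$$
For $t\le n$, this can be evaluated exactly in time $(\log n)^{O(1)}$.

**Step 3: forests.** We have
$$\sum_m f(m,k)z^m=\exp\Bigl(\sum_{d\le k}\sum_{i\ge1}\frac{a_d\rho^{di}z^{di}}{i}\Bigr)=\exp(S+U+E).$$
Here $S$ collects the terms with $di\le D$, $U$ those with $i=1$ and $d>D$, and $E$ the rest.

Let $\|\cdot\|$ be the sum of the absolute values of the coefficients. This norm is submultiplicative. By (5), (1) and $a_d\le\rho^{-d}$,
$$\|S\|\le\ln3,\qquad \|U\|=O(D^{-1/2}),\qquad \|E\|\le\sum_{t>D}t\rho^{t/2}.$$
Step 1 gives a high-precision approximation $\tilde S$ of $S$, with $O(\log n)$-bit dyadic coefficients. The exponential is Lipschitz on bounded sets for our norm. So, with $I=\lceil\lg n\rceil$ and the constant $J=\lceil1000c\rceil$,
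$$\Bigl\|\exp(S+U+E)-\Bigl(\sum_{i<I}\frac{\tilde S^i}{i!}\Bigr)\Bigl(\sum_{j<J}\frac{\tilde U^j}{j!}\Bigr)\Bigr\|=O(n^{-c}).$$
The first factor has degree at most $ID$ and can be expanded exactly in time $D^2(\log n)^{O(1)}$. The coefficient of $z^m$ in the product then needs at most $ID+1$ coefficients of the second factor, which (7) supplies. ∎

## 4. Short upper bounds for the counts

Fix an integer $\kappa\ge1$ such that $\psi(d)=(d+1)^\kappa$ satisfies
$$\psi(d)\ge\pi_d\,\psi(d-1)+7\qquad(d\ge1).\tag{8}$$
By (5), $\pi_d\le1+c_0/d$ for some $c_0>0$, and any $\kappa\ge c_0+7$ works. Put
$$\tau=n^{-C-1},\qquad p=\lceil(C+\kappa+4)\lg n\rceil,\qquad \varepsilon=2^{-p}\le\tau n^{-\kappa-3}.$$

By Lemma 4 we can compute a dyadic rational $\lambda$ with $O(\log n)$ bits such that $\sigma=2^{-\lambda}$ satisfies
$$1-2\tau\le\sigma/\rho\le1-\tau.$$
Define $L(m)=\max(0,\lfloor\lambda m\rfloor-p)$. This function is nondecreasing, and
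$$L(m)+L(m')\le L(m+m'),\qquad \lambda m-p-1\le L(m)\le\lambda m.\tag{9}$$
If $L(m)>0$, then $\varepsilon/2<2^{L(m)}\sigma^m\le\varepsilon$. Hence in all cases
$$(2^{L(m)}-1)\sigma^m\le\varepsilon.\tag{10}$$

**Forests.** For $0\le k\le m<n$ we define a multiple $Z(m,k)$ of $2^{L(m)}$.

- If $L(m)=0$ or $k=0$, set $Z(m,k)=F(m,k)$.
- Otherwise, use Lemma 4 to compute, by a fixed deterministic procedure, a number $\tilde y$ within $1$ of
$$y=\frac{f(m,k)+\varepsilon(\psi(k)-1)}{2^{L(m)}\sigma^m},$$
and set $Z(m,k)=\lfloor\tilde y\rfloor\,2^{L(m)}$.

For $k>m$ put $Z(m,k)=Z(m,m)$. If $L(m)=0$, then $m=O(\log n)$ and (3) gives the exact count in polylogarithmic time. So $Z(m,k)/2^{L(m)}$ is always computable in time $O(n^{1/100})$. By construction,
$$Z(m,k)\sigma^m\le f(m,k)+\varepsilon\psi(k)\quad\text{in all cases},\tag{11}$$
$$Z(m,k)\sigma^m\ge f(m,k)+\varepsilon(\psi(k)-3)\quad\text{if }L(m)>0\text{ and }1\le k\le m.\tag{12}$$

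**Multisets.** For $1\le d\le n$ write $Z(d-1,d-1)=K_d2^{\ell_d}$, where $\ell_d=L(d-1)$. For $dj\le n$ put
$$Y^*(d,j)=\binom{K_d+j-1}{j}2^{j\ell_d}.$$
Let $Y(d,j)=Y^*(d,j)$ for $j\le1$. For $j\ge2$, let $Y(d,j)$ be $Y^*(d,j)$ rounded up to a multiple of $2^{L(dj)}$.

**Lemma 5.** *We have $Y(d,j)\sigma^{dj}\le\mu(d,j)+\varepsilon$. Moreover, for $1\le d\le m<n$,*
$$Z(m,d)\ \ge\ Z(m,d-1)+\sum_{1\le j\le m/d}Y(d,j)\,Z(m-dj,d-1).\tag{13}$$

*Proof.* We have
$$Y^*(d,j)\sigma^{dj}=\frac1{j!}\prod_{i=0}^{j-1}\bigl(Z(d-1,d-1)\sigma^d+i\,2^{\ell_d}\sigma^d\bigr).$$
Since $f(d-1,d-1)=u_d/\rho$, inequalities (10) and (11) bound the $i$-th factor by
$$(1-\tau)u_d+\varepsilon n^\kappa+i\rho^d+n\varepsilon.$$
This is at most $u_d+i\rho^d$, because $\varepsilon(n^\kappa+n)\le2\tau n^{-3}\le\tau u_d$. So $Y^*(d,j)\sigma^{dj}\le\mu(d,j)$ by (6). Rounding adds at most $\varepsilon$, by (10).

If $L(m)=0$, every quantity in (13) is an exact count, and (3) gives equality. Otherwise, $\sigma^m$ times the right side of (13) is at most
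$$\begin{aligned}
&\sum_{0\le j\le m/d}\bigl(\mu(d,j)+\varepsilon\bigr)\bigl(f(m-dj,d-1)+\varepsilon\psi(d-1)\bigr)\\
&\qquad\le f(m,d)+\varepsilon\pi_d\psi(d-1)+\varepsilon(3+\varepsilon n^{\kappa+1})\\
&\qquad\le f(m,d)+\varepsilon(\psi(d)-3).
\end{aligned}$$
Here we used (3), (5), (8) and $\varepsilon n^{\kappa+1}\le1$. Now apply (12). ∎

For Pólya trees put $Z_n=Z(n-1,n-1)$. For free trees put
$$Z_n=Z\bigl(n-1,\lfloor(n-1)/2\rfloor\bigr)+Y(n/2,2),$$
omitting the last term for odd $n$. In both cases (11) and Lemma 5 give
$$Z_n\rho^n\le(1-2\tau)^{-n}\bigl(N_n\rho^n+2\tau n^{-3}\bigr).$$
Since $N_n\rho^n=\Omega(n^{-5/2})$, this proves Theorem 3(1). Also, $Z_n=K2^{L(n-1)}$ for an integer $K=O(2^p)$.

## 5. The decoder

Put $b=\lfloor(\lg n)/30\rfloor$ and $s=2^b$. Note that $L(b)=0$.

### 5.1 Symbols and templates

We use two kinds of *symbol*.

- $\mathsf F(m,k)$ stands for the set $\mathcal F(m,k)$. It has size $m$ and *capacity* $Z(m,k)$. If $k>m$, it means $\mathsf F(m,m)$.
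- $\mathsf M(d,j)$, for $j\ge2$, stands for $\mathcal M(d,j)$. It has size $dj$ and capacity $Y(d,j)$.

A *template* is a balanced string of parentheses with symbols inserted. Its capacity is the product of the capacities of its symbols. A *filling* replaces each symbol by a member of its set, and so produces a forest. We let $\mathsf M(d,1)$ abbreviate the template consisting of $\mathsf F(d-1,d-1)$ inside one pair of parentheses. Its capacity is $Y(d,1)$.

A list of templates is *admissible* for $\mathsf F(m,k)$ if its fillings produce exactly the members of $\mathcal F(m,k)$, each once, and its capacities sum to at most $Z(m,k)$. For $m\ge1$, (3) and (13) show that the following *elementary list* is admissible:
$$\mathsf M(d,j)\ \mathsf F(m-dj,d-1)\qquad(1\le d\le k,\ \ 1\le j\le m/d).$$
We always discard templates containing some $\mathsf F(m',0)$ with $m'\ge1$, as they have capacity zero and no fillings. All other templates have fillings.

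Two operations preserve admissibility:

- **Expanding** an $\mathsf F$-symbol: replace it, in all possible ways, by a template from its elementary list.
- **Spelling out** a symbol of size at most $b$: replace it, in all possible ways, by a fixed parenthesis string for a member of its set. Its capacity equals its cardinality, since $L(b)=0$.

For $m\le s$ we define the *table list* of $\mathsf F(m,k)$ as follows. Start with the single template $\mathsf F(m,k)$. Expand $\mathsf F$-symbols of size greater than $\max(b,m-b)$ until none remains. Then spell out all symbols of size at most $b$. Expansion produces strictly smaller $\mathsf F$-symbols, so this terminates.

**Lemma 6.** *Each template in the table list has at most $3b$ pairs of parentheses and at most two symbols. Its symbols have size greater than $b$, and its $\mathsf F$-symbols have size at most $m-b$. All table lists, with their capacities, can be computed in time $O(\sqrt n)$.*

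*Proof.* The case $m\le b$ is clear. Otherwise consider the last expansion leading to a given template. Everything outside the expanded symbol has total size less than $b$, and so ends up as parentheses. The expansion creates two symbols and at most one pair. Each of these two symbols is either kept or becomes at most $b$ pairs. Thus there are at most $(b-1)+1+2b=3b$ pairs. The claims on sizes follow from the construction.

There are $O(s^2)$ symbols of size at most $s$, and each capacity costs $O(n^{1/100}+s^2)$. The templates in one list are distinct, so a list has $O(2^{6b}b^2s^4)=O(b^2s^{10})$ entries. Each entry takes polylogarithmic time to produce. Since $s^{12}\le n^{2/5}$, the total is $O(\sqrt n)$. ∎

### 5.2 Codes

A *code* for a symbol is a nonnegative integer $x$ smaller than its capacity. If the symbol has size $m$, we store $x$ in two parts.

- The *head* $\lfloor x/2^{L(m)}\rfloor$ is stored explicitly. Capacities are at most $4\cdot2^{\lambda m}$ by (11) and Lemma 5, so the head has $O(\log n)$ bits.
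- The *tail*, consisting of the $L(m)$ low bits, is always a contiguous block of the decoder's input. We store only its address.

The decoder keeps a stack of pending symbols, each with a code and an output position. A symbol of size $m$ occupies exactly $2m$ output positions, so these positions are known in advance. A *step* removes one symbol from the stack. It either rejects, or writes some parentheses and creates new pending symbols. After a rejection we let the decoder finish the other pending symbols before it rejects the whole input.

**Splitting a code.** Consider an elementary or table template for $\mathsf F(m,k)$. Let its symbols have sizes $m_i$ and capacities $k_i2^{L(m_i)}$, and put $\ell=\sum_iL(m_i)$. Suppose we assign to the template the interval of codes
$$e\le x<e+2^\ell\prod_i k_i.$$
The map
$$x\longmapsto\bigl(\lfloor(x-e)/2^\ell\rfloor,\ x\bmod2^\ell\bigr)\tag{14}$$
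is a bijection from this interval onto $[\prod_i k_i]\times[2^\ell]$. Indeed, each run of $2^\ell$ consecutive integers contains every residue once.

Division with remainder splits the first coordinate into heads. The second coordinate lies inside the tail of $x$, since $\ell\le L(m)$ by (9). We cut it into blocks of lengths $L(m_i)$, which become the new tails. This identifies the interval with the set of all tuples of codes for the template's symbols.

There are at most two symbols, and $\sum m_i\ge m-3b$. So (9) gives
$$\ell\ge\ell^*:=\max\bigl(0,\lceil\lambda(m-3b)\rceil-2p-2\bigr),\qquad 0\le L(m)-\ell^*=O(\log n).$$
All interval endpoints below are therefore multiples of $2^{\ell^*}$. Comparing $x$ with an endpoint, or computing the first coordinate of (14), needs only $\lfloor x/2^{\ell^*}\rfloor$, which fits in $O(1)$ words. Once the template is known, splitting the code and writing the parentheses take $O(1)$ time.

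### 5.3 The three kinds of step

**Table step: $\mathsf F(m,k)$ with $m\le s$.** Assign consecutive intervals, starting at $0$, to the templates of the table list. The remaining codes form one rejecting interval. Find the interval containing $x$, and split or reject accordingly.

To find the interval we use a guide table. After division by $2^{\ell^*}$, the nonempty intervals partition some $[R]$ into $q\le R$ parts. Cut $[R]$ into cells of length $\lceil R/q\rceil$, the last possibly shorter. For each cell, store the interval containing its first point, and scan forward from there. These tables fit within the preprocessing bound. Each endpoint is passed by at most $\lceil R/q\rceil$ values, so the mean number of moves is at most $q\lceil R/q\rceil/R\le2$.

The step thus costs $O(1)$ on average over $x$.

**Search step: $\mathsf F(m,k)$ with $m>s$.** For each $d\le k$, assign consecutive intervals to the elementary templates $(d,1),(d,2),\dots$, starting at $Z(m,d-1)$. By (13) they fit below $Z(m,d)$. Unassigned codes are rejected.

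By binary search, find $d$ with $Z(m,d-1)\le x<Z(m,d)$. Then try $j=1,2,\dots$ in turn, and split the code once its interval is found. Capacities are computed on demand. The binomial coefficient in $Y(d,j)$ has $O(j)$ words and costs $O(j^2)$.

A step that selects $(d,j)$ costs $O(j^3n^{1/100}\log n)$. A rejecting step costs $O(n^4)$.

**Multiset step: $\mathsf M(d,j)$.** The number $K_d$ is available from the tables or from the search step that created this symbol. For the initial symbol $\mathsf M(n/2,2)$ it is precomputed. By (9), $0\le L(dj)-j\ell_d=O(j\log n)$. Proceed as follows.

1. Read $h=\lfloor x/2^{j\ell_d}\rfloor$. Reject if $h\ge\binom{K_d+j-1}{j}$.
2. Using the combinatorial number system, write $h$ uniquely as
$$h=\sum_{i=1}^j\binom{h_i+i-1}{i},\qquad 0\le h_1\le\dots\le h_j<K_d.$$
3. Cut the $j\ell_d$ low bits of $x$ into blocks $y_1,\dots,y_j$ of length $\ell_d$. Put $x_i=h_i2^{\ell_d}+y_i$.
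4. Reject unless $x_1\le\dots\le x_j$.
5. Write $j$ pairs of parentheses, each enclosing a new symbol $\mathsf F(d-1,d-1)$. Give these symbols the codes $x_1,\dots,x_j$.

Every multiset of $j$ codes for $\mathsf F(d-1,d-1)$ arises from exactly one $x$, because sorting the codes determines both $h$ and the blocks.

We find $h_j,\dots,h_1$ greedily by binary search, in total time $O(j^3\log n)$. In item 4, tails are compared only when the heads agree, starting from the most significant bit. For uniform $x$ the blocks are independent and uniform given $h$, so each comparison examines at most two positions on average. The step thus costs $O(j^3\log n)$ on average over $x$.

### 5.4 Correctness

Call a code *valid* if decoding it causes no rejection. We claim that decoding is a bijection from the valid codes of a symbol onto its set.

Use induction on size, taking $\mathsf M$-symbols before $\mathsf F$-symbols of the same size. For an $\mathsf F$-symbol, the claim follows from admissibility and the bijection (14). For $\mathsf M(d,j)$, valid codes correspond to multisets of $j$ valid codes for $\mathsf F(d-1,d-1)$, and hence to multisets of $j$ trees of size $d$.

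For Pólya trees, start with $\mathsf F(n-1,n-1)$ inside one pair of parentheses. For free trees, divide $[Z_n]$ into two intervals according to (4) and shift the second to start at $0$. In the second case, rewrite the output $(w_1)(w_2)$ as $(w_1(w_2))$. These extra operations take time $O(n/\log n)$. This proves Theorem 3(2).

## 6. Running time

### 6.1 Reduction to two tree statistics

*Charge* each step the cost stated for it in Section 5.3. For table and multiset steps these costs are averages over codes, so we must justify using them.

For symbols $X$ and $X'$, count how often a pair $(X',x')$ is created by the step on $(X,x)$, summed over all codes $x$ of $X$. This count does not depend on $x'$. For $\mathsf F$-symbols this follows from (14). For $\mathsf M$-symbols it holds because all codes occur equally often among the multisets of $j$ codes.

Now let the input be uniform in $[Z_n]$. By induction from the initial symbols, the expected number of times that a pair $(X,x)$ is processed does not depend on $x$. Hence the expected time spent in steps is bounded by the expected total charge.

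Every run follows part of the complete decomposition of some tree by (3), so it has $O(n)$ steps and total charge $O(n^5)$. A fraction $O(n^{-C})$ of inputs is rejected, and $C\ge5$, so rejected inputs contribute $O(1)$. It remains to bound the mean charge over accepted inputs. For these, the output is a uniform tree.

**Lemma 7.** *Suppose an accepting run has $n_1$ search steps, and let $n_2$ be the sum of $j$ over its multiset steps. Then it has at most $3n/b+2n_1+2n_2$ table steps.*

*Proof.* By Lemma 6, only search and multiset steps create symbols of size at most $b$. So there are at most $2n_1+n_2$ such symbols.

The steps on larger symbols form a rooted tree under the relation "creates". Incomparable steps concern disjoint sets of output vertices. This tree therefore has at most $n/b$ leaves, and hence at most $n/b$ nodes with two or more children.

Consider a table step with exactly one child. If the child is an $\mathsf F$-symbol, Lemma 6 shows that the step writes at least $b$ pairs of parentheses. This happens at most $n/b$ times. Otherwise the child is an $\mathsf M$-symbol, which happens at most $n_2$ times. ∎

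For a rooted tree $T$, let $T_v$ be the subtree formed by $v$ and its descendants. The *branches* of $T$ are the subtrees at the children of its root. Let $j_d=j_d(T)$ be the number of branches of size $d$. Define
$$g_1(T)=\mathbf 1_{\{|T|>s\}}\sum_d j_d^3,\qquad g_2(T)=\sum_{d:\ j_d\ge2,\ dj_d>b}j_d^3,\qquad \Gamma_i(T)=\sum_{v\in T}g_i(T_v).$$

Each search step corresponds to a distinct pair $(v,d)$ with $|T_v|>s$, and it selects $j=j_d(T_v)$. Each multiset step likewise corresponds to a distinct pair $(v,d)$ with $j=j_d(T_v)\ge2$. If $dj\le b$, the multiset symbol was created by a search step, whose charge dominates its own. By Lemma 7, the total charge for a rooted output $T$ is
$$O\bigl(n/b+\Gamma_1(T)\,n^{1/100}\log n+\Gamma_2(T)\log n\bigr).\tag{15}$$

### 6.2 The means of the statistics

**Lemma 8.** *For a uniform Pólya tree $T$ of any size $r\ge1$,*
$$\mathbb E\,\Gamma_1(T)=O(rs^{-1/2}),\qquad \mathbb E\,\Gamma_2(T)=O(rb^{-2}),$$
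*with absolute implied constants.*

*Proof.* Let $(g,\Gamma,\theta,\alpha)$ be either $(g_1,\Gamma_1,s,3/2)$ or $(g_2,\Gamma_2,b,3)$. Put
$$G(z)=\sum_Tg(T)z^{|T|},\qquad H(z)=\sum_T\Gamma(T)z^{|T|}.$$
A given tree of size $d$ occurs at least $i$ times as a branch in exactly $a_{r-id}$ trees of size $r$. Therefore $H=G+A\sum_{i\ge1}H(z^i)$, that is,
$$H=\frac{G+AW}{1-A},\qquad W(z)=\sum_{i\ge2}H(z^i).\tag{16}$$

Call a series $R$ with nonnegative coefficients *small* if $\rho^m[z^m]R$ vanishes for $m\le\theta$ and is $O(m^{-\alpha})$ for $m>\theta$. For such a series, (2) gives
$$\rho^r[z^r]\frac R{1-A}=O\Bigl(\sum_{\theta<m\le r}m^{-\alpha}(r-m+1)^{-1/2}\Bigr)=O(r^{-1/2}\theta^{1-\alpha}).\tag{17}$$
To see the last bound, split the sum at $m=r/2$. The lower part is $O(r^{-1/2}\theta^{1-\alpha})$. The upper part is $O(r^{1/2-\alpha})$ and is empty unless $r>\theta$. The same bound holds for $AR/(1-A)$, which is coefficientwise at most $R/(1-A)$.

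We have $\Gamma(T)\le|T|^3$, and $\Gamma(T)=0$ for $|T|\le\theta$. So $[z^m]W$ vanishes for $m\le\theta$ and is at most $m^4\rho^{-m/2}$. Thus $W$ is small.

For $q\in\{1,2\}$ put $R_q(z)=\sum_{d\ge1,\,j\ge q}j^3M(d,j)z^{dj}$. By (6) and (1),
$$\rho^m[z^m]R_q\le\sum_{j\mid m,\ j\ge q}j^3(2/3)^{j-q}\,u_{m/j}^{\,q}=O(m^{-3q/2}).$$
At most $M(d,j)a_{r-dj}$ trees of size $r$ have $j_d=j$. This bounds $G$ in the two cases.

- For $g_1$, the series $G$ is coefficientwise at most $AR_1$ and vanishes up to degree $s$. A convolution of two $O(m^{-3/2})$ sequences is $O(m^{-3/2})$, so $G$ is small.
- For $g_2$, the series $G$ is coefficientwise at most $AR$, where $R$ is $R_2$ with its terms of degree at most $b$ removed. This $R$ is small.

In both cases (16) and (17) give $\rho^r[z^r]H=O(r^{-1/2}\theta^{1-\alpha})$. Divide by $u_r=\Theta(r^{-3/2})$. ∎

For Pólya trees, Lemma 8 bounds the mean of (15) by
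$$O\Bigl(\frac nb+n^{1-1/60+1/100}\log n+\frac{n\log n}{b^2}\Bigr)=O\Bigl(\frac n{\log n}\Bigr).$$

### 6.3 Free trees

We use the fact that, by symmetry, a randomly chosen member of a uniform multiset in $\mathcal M(d,j)$ is a uniform Pólya tree of size $d$.

If the output lies in the second part of (4), the initial multiset step is charged $O(\log n)$. The bound (15) and Lemma 8 then apply to the two halves.

In the first part of (4), root the tree at its centroid. Given the numbers $j_d$ at the root, the branches of size $d$ form a uniform member of $\mathcal M(d,j_d)$. By Lemma 8, the non-root vertices contribute $O(ns^{-1/2})$ to the mean of $\Gamma_1$ and $O(nb^{-2})$ to the mean of $\Gamma_2$.

The root contributes at most $\sum_dj_d^3\le n^3$ to either statistic. By (6), the probability that a uniform free tree lies in the first part and has $j_d=j$ is at most
$$M(d,j)\,a_{n-dj}/t_n=O\bigl(n^{5/2}(2/3)^j\bigr).$$
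So, outside an event of probability $O(n^{-3})$, all $j_d$ are $O(\log n)$. At most $\sqrt{2n}$ of them are nonzero. The root's mean contribution is therefore $O(\sqrt n\log^3n)$, which is negligible in (15).

This completes the proof of Theorem 3. ∎

## 7. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** Apply Theorem 3 with an integer $C'\ge\max(5,C+1)$. Draw $x$ uniformly from $[Z_n]=[K2^\ell]$ and decode it, repeating until the decoder accepts. Each tree comes from exactly one $x$, so the output is exactly uniform.

To draw $x$, read its $\ell$ low bits directly, in time $O(n/\log n)$. Draw its high part with Lumbroso's Fast Dice Roller [11]. That algorithm returns a uniform element of $[K]$ using at most $\lg K+2$ bits on average, with $O(1)$ operations on $O(\log K)$-bit integers per bit read.

One attempt thus takes expected time $O(n/\log n)$ and reads at most $\lg Z_n+2$ bits on average. The mean number of attempts is $Z_n/N_n=1+O(n^{-C'})$. By Wald's identity, the total expected time is $O(n/\log n)$ and the expected number of bits is at most
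$$\frac{Z_n}{N_n}(\lg Z_n+2)=\lg N_n+2+O(n^{1-C'}).$$
For the finitely many small $n$, list all trees and choose one with the Fast Dice Roller. ∎

**Proof of Theorem 2.** An exact sampler reads on average at least $\lg N_n=\Omega(n)$ bits [10], and one instruction supplies $O(\log n)$ of them. This gives the time bound.

Next, suppose that $2^k<N_n\le(1+\delta)2^k$ for an integer $k$. For $i\ge0$, consider the probability of halting with a given tree after reading at most $k+i$ bits. It is a multiple of $2^{-k-i}$ and is at most $1/N_n<2^{-k}$. So it is at most $2^{-k}(1-2^{-i})$.

Summing over trees gives $\mathbb P(B_n\le k)=0$ and $\mathbb P(B_n>k+i)\ge2^{-i}-\delta$. Hence
$$\mathbb EB_n-\lg N_n\ \ge\ \sum_{i\ge0}\max(0,2^{-i}-\delta)-\lg(1+\delta).$$
The right side tends to $2$ as $\delta\to0$.

It remains to show that, for each $0<\eta<1$, the fractional part of $\lg N_n$ lies in $(0,\eta)$ infinitely often. By Section 2,
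$$\lg N_n=n\lg(1/\rho)-\beta\lg n+\gamma+o(1),$$
where $\beta\in\{3/2,5/2\}$ and $\gamma$ is a constant. By Dirichlet's approximation theorem, choose $q\ge1$ such that $q\lg(1/\rho)\equiv\xi\pmod 1$ with $|\xi|<\eta/2$. Modulo $1$, the sequence $\lg N_{qi}$ agrees with a real sequence
$$x_i=i\xi-\beta\lg i+\gamma'+o(1).$$
This sequence tends to $+\infty$ or $-\infty$, and eventually $|x_{i+1}-x_i|<\eta$. It therefore enters $(0,\eta)+\mathbb Z$ infinitely often. ∎
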